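\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case1}{Case}
\newtheorem{case2}{Case}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{White's Conjecture in Degrees Polynomial in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White conjectured that binomials of symmetric exchanges generate the toric ideal of a matroid. Lasoń and Michałek proved this up to saturation, and Lasoń showed by a Ramsey-type argument that the two ideals agree from some degree depending only on the rank. Recently Larson found that they can differ in degree two. We prove that for every matroid of rank $r$ they agree in all degrees $k\geq 45r^5$. The result holds also in the stronger form for ordered sequences of bases.
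\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r\geq 1$ on a finite set $E$. Fix a field $\K$, and let $S_M$ be the polynomial ring over $\K$ with one variable $y_B$ for each basis $B$. The \emph{toric ideal} $I_M$ is the kernel of the homomorphism $S_M\to\K[t_e:e\in E]$ sending $y_B$ to $\prod_{e\in B}t_e$.

Consider a sequence of bases $(B_1,\dots,B_k)$. A \emph{symmetric exchange} replaces $B_i$ by $B_i-e+f$ and $B_j$ by $B_j-f+e$, where $e\in B_i\setminus B_j$, $f\in B_j\setminus B_i$, and both new sets are bases. Each exchange gives a quadratic binomial in $I_M$, and we write $J_M$ for the ideal generated by these binomials. Two sequences are \emph{compatible} if every element occurs in them the same number of times.

\begin{conjecture}[White, \cite{Wh80}]\label{ConjectureWhite}
Any two compatible sequences of bases are connected by symmetric exchanges. In particular, $J_M=I_M$.
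\end{conjecture}

The equality $J_M=I_M$ was established for graphic matroids by Blasiak \cite{Bl08}, for rank three by Kashiwabara \cite{Ka10}, for sparse paving matroids by Bonin \cite{Bo13}, and for strongly base orderable matroids by Lasoń and Michałek \cite{LaMi14}. More recent work covers paving matroids \cite{YuYu25}, split matroids \cite{BaZh26,Er26}, regular matroids and rank at most five \cite{Er26}. In 2026 Larson \cite{Lar26} disproved the conjecture by a binary matroid of rank $9$ for which $J_M$ and $I_M$ differ in degree two. So for an arbitrary matroid one has to ask in which degrees the conjecture is true.

The first answer was given by Lasoń and Michałek \cite{LaMi14} (see also \cite[Chapter 5]{La15}). They proved that $J_M:\mathfrak{m}^\infty=I_M$, where $\mathfrak{m}$ is the ideal of all variables. Equivalently, the two ideals agree in all sufficiently high degrees. The threshold coming from their proof grows with the number of bases. Lasoń \cite{La21} later found a threshold depending only on $r$. His argument combines the bound $(r+3)!$ on the degrees of generators of $I_M$ with a Ramsey-type theorem for blow-ups of bases. Ercan \cite{Er26} lowered the bound on the generators to $\max(2,r)$, but such a bound does not by itself say where $J_M$ and $I_M$ agree. To our knowledge no polynomial threshold was known. We prove one.

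\begin{theorem}\label{TheoremMain}\emph{(White's Conjecture in Polynomial Degree)}
Let $M$ be a matroid of rank $r\geq1$ and let $k\geq 45r^5$. Then any two compatible sequences of $k$ bases of $M$ are connected by symmetric exchanges. Consequently, $J_M$ and $I_M$ agree in every degree $k\geq45r^5$, and $\mathfrak{m}^{45r^5}I_M\subset J_M$.
\end{theorem}

The algebraic part follows from the combinatorial one, since $I_M$ is spanned in degree $k$ by binomials of compatible sequences of length $k$. No permutation of the bases is allowed in the theorem. We do not know whether the dependence on $r$ is necessary, see Section \ref{SectionRemarks}.

The proof in \cite{LaMi14} needs many copies of a single basis, and Ramsey theory is used in \cite{La21} to produce them. We work without copies. Section \ref{SectionComplementary} studies the bases which belong to some sequence compatible with a given one. Here we follow \cite{La21} in looking at the graph on these bases, and we take from \cite{LaMi14} the idea of using alternating cycles relative to a fixed basis. Section \ref{SectionLinking} shows that each of these bases can be reached by symmetric exchanges. Its main point is to set aside a few bases, so that setting aside one more changes almost nothing. In Section \ref{SectionMain} we make the required exchanges with the help of two groups of auxiliary bases, and return both groups to their initial state.

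\section{Packings and Tight Flats}

Loops play no role, so all matroids are loopless from now on. We write $\rk$ for the rank function, and call a flat $F$ \emph{proper} if $0<\rk F<r$. For a basis $B$ and $b\in B$ put $H_B(b)=\cl(B-b)$. We write \emph{$x\to b$ in $B$} if $x\notin H_B(b)$. For $x\notin B$ this says that $B-b+x$ is a basis. Recall that
\begin{equation}\label{EqClosure}
\cl(S)=\bigcap_{b\in B\setminus S}H_B(b)\quad\text{for }S\subset B.
\end{equation}

\begin{definition}\emph{(Packing)}
A \emph{packing} $P$ is a sequence of pairwise disjoint bases, called its \emph{members}. Their number is $|P|$, and their union is the \emph{support} $E(P)$. Packings connected by symmetric exchanges are \emph{equivalent}, written $P\sim Q$.
\end{definition}

When the members of a packing are divided into two packings $P$ and $R$, we denote it by $(P,R)$, with every member keeping its position. We use four classical facts. In them $A$ and $B$ are bases.
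\begin{enumerate}
\item[(E1)] For each $z\in B\setminus A$ there is $a\in A\setminus B$ such that $A-a+z$ and $B-z+a$ are bases \cite{Br69}.
\item[(E2)] There is a bijection $\pi:B\setminus A\to A\setminus B$ with $e\to\pi(e)$ in $A$ for all $e$ \cite[Corollary 39.12a]{Sc03}.
\item[(E3)] Let $S\subset E\setminus A$ and $T\subset A$. If the pairs $(e,f)\in S\times T$ with $e\to f$ in $A$ form a bipartite graph with exactly one perfect matching, then $(A\setminus T)\cup S$ is a basis \cite[Theorem 39.13]{Sc03}.
\item[(E4)] A set of $kr$ elements is the support of a packing if and only if it has at most $k\rk F$ elements in each flat $F$ \cite{Ed65}.
\end{enumerate}

The \emph{deficiency} of a basis $B$ on a flat $F$ is $\delta_B(F)=\rk F-|B\cap F|$. It lies between $0$ and $r-1$. If it is zero, then $B$ is \emph{tight} on $F$. The flats on which $B$ is tight are the closures of subsets of $B$. They form a sublattice of the lattice of flats, isomorphic to the lattice of subsets of $B$. The \emph{slack} of $F$ in a packing $P$ is
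$$s_P(F)=\sum_{B\in P}\delta_B(F)=|P|\rk F-|E(P)\cap F|.$$
It depends only on the support. If a proper flat $X$ has slack zero, then $P$ \emph{splits} into a packing of $M|X$ and a packing of $M/X$. Symmetric exchanges in either of them are symmetric exchanges in $P$.

A basis is \emph{complementary} for $P$ if it is a member of a packing with support $E(P)$. A pair $(x,y)$ with $x\notin E(P)$ and $y\in E(P)$ is \emph{admissible} for $P$ if $E(P)-y+x$ is the support of a packing. From (E4) we get the following criteria.
\begin{enumerate}
\item[(C1)] A basis $A\subset E(P)$ is complementary if and only if $\delta_A(F)\leq s_P(F)$ for all flats $F$. Only flats of slack less than $r$ have to be checked.
\item[(C2)] A pair $(x,y)$ is admissible if and only if every flat of slack zero which contains $x$ also contains $y$. This always holds when all proper flats have positive slack.
\end{enumerate}

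\begin{lemma}\label{LemmaFew}
Let $t\geq1$ be an integer. In any packing, fewer than $r^2t$ members fail to be tight on some flat of slack less than $t$.
\end{lemma}

\begin{proof}
Suppose there are at least $r^2t$ such members. On a single flat of slack less than $t$ at most $t-1$ members are not tight. So we can choose such flats $F_1,\dots,F_{r^2}$ and members $B_1,\dots,B_{r^2}$, where $B_j$ is tight on $F_1,\dots,F_{j-1}$ but not on $F_j$. For the same reason some member $C$ is tight on all the $F_j$.

Because of $B_j$, the flat $F_j$ is not in the lattice generated by $\emptyset,E,F_1,\dots,F_{j-1}$. Hence $F_j\cap C$ is not a union of intersections of sets $F_i\cap C$ with $i<j$. Thus there are $a,b\in C$ such that $j$ is the first index with $a\in F_j$ and $b\notin F_j$. Different $j$ give different pairs $(a,b)$, but there are only $r(r-1)$ pairs.
\end{proof}

\section{Complementary Bases}\label{SectionComplementary}

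In this section $P$ is a packing with $k$ members. A member is a \emph{reference} if it is tight on all flats of slack less than $r$. By Lemma \ref{LemmaFew} fewer than $r^3$ members are not references.

For a reference $C$ consider the bipartite graph $G$ between $E\setminus C$ and $C$ in which $ef$ is an edge if $e\to f$ in $C$. If $C$ is tight on $F$ and $e\in F$, then all neighbors of $e$ lie in $F$.

An \emph{assignment} is a map $g:E(P)\setminus C\to C$ such that each $e\,g(e)$ is an edge and each element of $C$ has exactly $k-1$ preimages. Every packing with support $E(P)$ gives an assignment, by applying (E2) to $C$ and each of its members. Suppose that $e_1,\dots,e_n$ are distinct, $g(e_i)=f_i$, and $e_if_{i+1}$ is an edge for each $i$ modulo $n$. Changing the value at each $e_i$ to $f_{i+1}$ gives another assignment. We call this \emph{switching} along $e_1,\dots,e_n$.

If $C$ is tight on $F$, then $(k-1)\rk F$ elements are mapped by $g$ into $F$, and they include all elements of $(E(P)\setminus C)\cap F$. Therefore
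\begin{equation}\label{EqCrossing}
|\{e:e\notin F,\ g(e)\in F\}|=s_P(F).
\end{equation}

\begin{lemma}\label{LemmaPartial}
Let $g$ be an assignment which is injective on $S$, and suppose that $A=(C\setminus g(S))\cup S$ is a basis. Then $A$ is complementary, and $\delta_A(F)=|\{e\in S\setminus F:g(e)\in F\}|$ whenever $C$ is tight on $F$.
\end{lemma}

\begin{proof}
The formula holds because $e\in F$ implies $g(e)\in F$. Together with \eqref{EqCrossing} it verifies (C1).
\end{proof}

\begin{proposition}\label{PropositionDirect}
If $k>r^3$ and $(x,y)$ is admissible, then there is a complementary basis $A$ with $y\in A$ and $x\to y$ in $A$.
\end{proposition}

\begin{proof}
There are at least two references, so choose $C$ not containing $y$. Given an assignment $g$, consider walks $x=e_0,f_1,e_1,f_2,e_2,\dots$ in $G$ with $g(e_i)=f_i$ for $i\geq 1$. Let $S$ be the set of elements of $C$ visited by them. The flat $\cl(S)$ contains $x$ and all $e$ with $g(e)\in S$, so by \eqref{EqCrossing} its slack is zero. By (C2) it contains $y$. Thus $g(y)\in S$, and some walk ends with $e_n=y$.

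Choose $g$ and such a walk with the least $n$. The walk is then a path. An edge $e_if_j$ with $j>i+1$ would shorten it. So would an edge $e_if_j$ with $j<i$, since after switching along $e_j,\dots,e_i$ we could go from $f_j$ directly to $e_i$. Hence the path is induced. By (E3) both
$$A=(C\setminus\{f_1,\dots,f_n\})\cup\{e_1,\dots,e_n\}$$
and $A-y+x$ are bases. By Lemma \ref{LemmaPartial} the basis $A$ is complementary.
\end{proof}

Two bases are \emph{neighbors} if they differ by one element. This turns every family of bases into a graph.

\begin{proposition}\label{PropositionConnected}
Suppose that $P$ has a reference $C$.
\begin{enumerate}
\item The graph of all complementary bases is connected.
\item If $C$ is tight on a flat $X$ of positive slack, then the graph $\Gamma$ of complementary bases which are not tight on $X$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
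Let $A\neq C$ be complementary. Take $e\in A\setminus C$ and $f\in C\setminus A$ such that $A-e+f$ and $C-f+e$ are bases. By (E1) either $e$ or $f$ may be prescribed. Passing from $A$ to $A-e+f$ does not increase the deficiency on any flat on which $C$ is tight. So $A-e+f$ is complementary by (C1), and it is closer to $C$. This proves (1).

For (2), call an edge $ef$ of $G$ \emph{crossing} if $e\notin X$ and $f\in X$. By \eqref{EqCrossing} every assignment uses a crossing edge. By Lemma \ref{LemmaPartial} each crossing edge $ef$ used by an assignment gives a vertex $C-f+e$ of $\Gamma$. We call such a vertex \emph{basic}. Basic vertices whose edges have a common end are equal or neighbors.

First we connect any vertex $A$ to a basic one. Let $|A\setminus C|\geq2$. If we can prescribe $e\in X$ or $f\notin X$, then the step above preserves the deficiency on $X$. Otherwise $\delta_A(X)=|A\setminus C|\geq2$, and the step lowers it by one. So we stay in $\Gamma$ until $|A\setminus C|=1$. Then $A$ is basic, as the assignment given by any packing with support $E(P)$ and member $A$ shows.

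Next, the crossing edges of one assignment give vertices in one component. Indeed, let $ef$ and $e'f'$ be two of them, with $f\neq f'$. If $C-f-f'+e+e'$ is a basis, then it lies in $\Gamma$ and is a neighbor of both vertices. If not, then by (E3) both $ef'$ and $e'f$ are edges. Switching along $e,e'$ shows that $C-f'+e$ is a basic vertex, and it is a neighbor of both.

So each assignment determines a component. Suppose that $g$ and $g'$ determine different components, and choose them to disagree on as few elements as possible. The arcs from $g(e)$ to $g'(e)$, over all $e$ with $g(e)\neq g'(e)$, form an Eulerian digraph on $C$. Take a cycle in it, say $g(e_i)=f_i$ and $g'(e_i)=f_{i+1}$ for $i$ modulo $n$. By minimality, switching $g$ along $e_1,\dots,e_n$ must give $g'$. If there were an edge $e_if_j$ with $j\neq i,i+1$, then switching along $e_j,\dots,e_i$ would give an assignment disagreeing with each of $g,g'$ on fewer than $n$ elements. So $f_1,e_1,\dots,f_n,e_n$ is an induced cycle of $G$.

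The assignments $g,g'$ share no crossing edge. Hence there are crossing edges $e_if_i$ and $e_jf_{j+1}$, and these have no common end. This forces $n\geq3$, so after a cyclic shift $i,j\neq n$. Let $S_0=\{e_1,\dots,e_{n-1}\}$. By (E3) and Lemma \ref{LemmaPartial}, the set $(C\setminus g(S))\cup S$ is a vertex of $\Gamma$ whenever $e_i\in S\subset S_0$. Enlarging $S$ one element at a time, we connect $C-f_i+e_i$ to $(C\setminus\{f_1,\dots,f_{n-1}\})\cup S_0$. In the same way $g'$ connects $C-f_{j+1}+e_j$ to $(C\setminus\{f_2,\dots,f_n\})\cup S_0$. The two final bases are neighbors, a contradiction.
\end{proof}

\section{Linking by Symmetric Exchanges}\label{SectionLinking}

A packing \emph{links $x$ to $y$} if $x\to y$ in its member containing $y$.

\begin{theorem}\label{TheoremLinking}\emph{(Linking)}
If $|P|\geq22r^5$ and $(x,y)$ is admissible for $P$, then some packing equivalent to $P$ links $x$ to $y$.
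\end{theorem}

Before the proof we derive a consequence, which for a given rank uses the theorem only in the same rank.

\begin{corollary}\label{CorollaryRouting}
If $|P|>22r^5$, then any complementary basis can be put at any prescribed position of $P$ by symmetric exchanges.
\end{corollary}

\begin{proof}
By Proposition \ref{PropositionConnected}(1) it suffices to change a member $A$ into a complementary neighbor $A-a+z$. Write $P=(A,R)$. The pair $(a,z)$ is admissible for $R$. So we make $R$ link $a$ to $z$, and then exchange $a$ with $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLinking}]
We use induction on $r$. For $r=1$ there is nothing to prove, so let $r\geq2$. We begin with packings in which some flat has small slack.

\begin{lemma}\label{LemmaSlack}
Let $X$ be a proper flat and $r'=\max(\rk X,r-\rk X)$. Suppose that a packing $Q$ satisfies $|Q|>22r'^5+s_Q(X)$. Then every complementary basis is a member of a packing equivalent to $Q$, and every admissible pair is linked by a packing equivalent to $Q$.
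\end{lemma}

\begin{proof}
Put $s=s_Q(X)$. As $22r'^5\geq22(r/2)^5\geq r^3$, we have $|Q|>r^3+s$. So the second assertion follows from the first by Proposition \ref{PropositionDirect}, and some reference is tight on $X$. We prove the first assertion by induction on $s$.

If $s=0$, then every packing with support $E(Q)$ splits. So a complementary basis $A$ splits into complementary bases in $M|X$ and $M/X$. Corollary \ref{CorollaryRouting} in these smaller ranks puts both parts of $A$ at the first position.

Let $s\geq1$, and let $\B$ be the family of members of packings equivalent to $Q$. Suppose that $D\in\B$ is not tight on $X$, and let $Q\sim(D,R)$. Then $s_R(X)\leq s-1$, so the lemma holds for $R$. This has two consequences. First, all bases complementary for $R$ belong to $\B$. Second, if a neighbor $D-a+z$ is complementary for $Q$, then it belongs to $\B$, because we can link $a$ to $z$ in $R$ and exchange them.

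By the second consequence and Proposition \ref{PropositionConnected}(2), the family $\B$ contains all complementary bases which are not tight on $X$. Any other complementary basis lies in a packing with support $E(Q)$ together with one of these. So it belongs to $\B$ by the first consequence.
\end{proof}

Let $k=|P|$. The proof splits into two cases.

\begin{case1}
Some packing equivalent to $P$ has at most $k\rho(r-\rho)/r^2$ members which are not tight on some proper flat $X$ of rank $\rho$.
\end{case1}

We may assume that this packing is $P$. With $r'=\max(\rho,r-\rho)$, at least $kr'/r\geq22r^4r'$ members are tight on $X$. Let $Q$ consist of them and of the member containing $y$. Let $F$ be the smallest flat which contains $x$ and has slack zero in $Q$. If $y\notin F$, then by (C2) some member of $P$ is not tight on $F$. Adding it to $Q$ strictly enlarges $F$. After at most $r-1$ additions $y\in F$, so $(x,y)$ is admissible for $Q$.

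At most $r$ members of $Q$ are not tight on $X$, hence $s_Q(X)<r^2$. Since $22r^4r'-22r'^5\geq22r^3$, Lemma \ref{LemmaSlack} applies to $Q$ and gives the required link.

\begin{case1}
In every packing equivalent to $P$, and for every proper flat $F$ of rank $\rho$, more than $k\rho(r-\rho)/r^2$ members are not tight on $F$.
\end{case1}

Put $L=2r^3$ and $\lambda=2L+3$. For a packing $R$ and $z\in E(R)$ define the flat
$$\Phi_R(z)=\bigcap_B H_B(z),$$
where $B$ runs over all members containing $z$ of packings equivalent to $R$. Suppose that $R'$ arises by deleting one member from a packing equivalent to $R$. Then $\Phi_R(z)\subset\Phi_{R'}(z)$ for all $z\in E(R')$. We say that the deletion \emph{harms} $z$ if the inclusion is strict.

Starting from $P$, perform such deletions as long as there is one which keeps $y$ in the support and harms either $y$ or more than $L$ elements. Each element can be harmed at most $r-1$ times. So the number of deletions is at most $(r-1)(1+kr/L)$. Let $R$ be the final packing. Together with the deleted members it is equivalent to $P$. Since $r-1\leq\rho(r-\rho)$, the number of members of $R$ which are not tight on a proper flat of rank $\rho$ exceeds
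\begin{equation}\label{EqSpread}
\rho(r-\rho)\Bigl(\frac{k}{2r^2}-1\Bigr)\geq\rho(r-\rho)(11r^3-1)\geq(5L+6)\rho(r-\rho).
\end{equation}

Write $\Phi=\Phi_R$, and let $\B$ be the family of members of packings equivalent to $R$. It suffices to prove that $x\notin\Phi(y)$.

Let $A\in\B$. We call $z\in E(R)\setminus A$ a \emph{partner of $a$ in $A$} if $z\to a$ in $A$ and $a\notin\Phi(z)$. Applying (E1) to $A$ and the member of $R$ containing $z$, we see that each $z\in E(R)\setminus A$ is a partner of some element of $A$. If $y\notin A$, then there is a set $Y(A)$ of at most $L$ elements, not containing $y$, with the following property:
\begin{equation}
\text{if }z\notin Y(A)\text{ is a partner of }a\text{ in }A\text{, then }A-a+z\in\B.\tag{$\clubsuit$}
\end{equation}
Indeed, let $R\sim(A,R')$, and let $Y(A)$ be the set of elements harmed by deleting $A$. For $z$ as above we have $a\notin\Phi_{R'}(z)$. So we can link $a$ to $z$ by exchanges inside $R'$, and then exchange $a$ with $z$.

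From now on $A$ is a fixed member of $R$ with $y\notin A$. Partners and arrows refer to $A$ unless another basis is named. A \emph{ladder} is a sequence $u_0,\dots,u_p$ of distinct elements of $A$ together with sets $N_1,\dots,N_p$, where $N_i$ consists of at least $\lambda$ partners $z$ of $u_i$, each satisfying $z\to u_j$ for some $j<i$. The \emph{level} of $w\in E$ is the least $i$ with $w\to u_i$, if there is one.

\begin{claim}\label{ClaimLadder}
Fix a ladder and $i\in\{0,\dots,p\}$, and let $W$ be the set of elements of level $i$.
\begin{enumerate}
\item If $y$ is a partner of $u_0$, then $W\cap\Phi(y)=\emptyset$.
\item If $i\geq1$ and $N_1\cup\dots\cup N_p$ contains no partner of $u_0$, then at most $L$ elements $w\in W\cap E(R)$ satisfy $u_0\notin\Phi(w)$.
\end{enumerate}
\end{claim}

\begin{proof}
Note that $u_i\in W$. An element $b$ of a basis will be called \emph{active} if $w\to b$ in this basis for all $w\in W$. We construct indices $i=i_0>i_1>\dots>i_t=0$ and bases $A=A_0,A_1,\dots,A_t$ from $\B$, none containing $y$, such that for each $s$:
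\begin{enumerate}
\item[(a)] $u_0,\dots,u_{i_s}\in A_s$, and $H_{A_s}(u_j)=H_A(u_j)$ for $j<i_s$,
\item[(b)] $u_{i_s}$ is active in $A_s$,
\item[(c)] apart from at most $L+1$ exceptions, all different from $y$, every partner of $u_{i_s}$ in $A$ is a partner of an active element in $A_s$.
\end{enumerate}
These conditions hold for $s=0$. Suppose that they hold for $s$, and $i_s>0$. As $\lambda>(L+1)+L+1$, we can choose $z\in N_{i_s}$ which is not an exception in (c), is not in $Y(A_s)$, and is not $y$. It is a partner of an active element $b$ in $A_s$. By $(\clubsuit)$ the basis $A_{s+1}=A_s-b+z$ belongs to $\B$. Let $l=i_{s+1}$ be the level of $z$, so $l<i_s$.

By (a), the elements $u_j$ with $j<i_s$ are not active in $A_s$, so $b$ is none of them. For $j<l$ we have $z\in H_{A_s}(u_j)$, hence $H_{A_{s+1}}(u_j)=H_{A_s}(u_j)$. This gives (a). Now consider the hyperplanes
$$H=H_{A_s}(b)=H_{A_{s+1}}(z),\qquad H'=H_{A_s}(u_l)=H_A(u_l),\qquad H''=H_{A_{s+1}}(u_l).$$
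They are distinct, since $z$ lies only in $H''$ and $H\neq H'$. So any two of them intersect in $\cl(A_s-b-u_l)$. Each $w\in W$ lies in $H'$ and not in $H$, hence not in $H''$. Thus both $u_l$ and $z$ are active in $A_{s+1}$, which gives (b).

For (c), let $z'\notin Y(A_s)\cup\{z\}$ be a partner of $u_l$ in $A$. Then $z'\notin H'$, so $z'\notin A_s$, and $z'$ is a partner of $u_l$ in $A_s$. If $z'\notin H''$, then it remains a partner of $u_l$ in $A_{s+1}$. If $z'\in H''$, then $z'\notin H$, that is $z'\to z$ in $A_{s+1}$. Moreover, $(\clubsuit)$ gives $A_s-u_l+z'\in\B$. In this basis the hyperplane of $z'$ is $H'$, which misses $z$. So $z\notin\Phi(z')$, and $z'$ is a partner of $z$ in $A_{s+1}$. This completes the construction.

In the situation of (1), by (c) the element $y$ is a partner of an active element $b$ in $A_t$. By $(\clubsuit)$ we have $A_t-b+y\in\B$. Therefore $\Phi(y)\subset H_{A_t}(b)$, and this hyperplane is disjoint from $W$.

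In the situation of (2) we have $t\geq1$. Write $A_t=A_{t-1}-b+z$, where $z\in N_{i_{t-1}}$ has level $0$. Suppose that some $w\in W\cap E(R)$ outside $Y(A_t)$ satisfies $u_0\notin\Phi(w)$. By (b) it is a partner of $u_0$ in $A_t$, so $B=A_t-u_0+w\in\B$. Since $w$ has positive level, (a) gives
$$B-z=A_{t-1}-b-u_0+w\subset H_A(u_0).$$
Hence $u_0\notin H_B(z)$, and so $u_0\notin\Phi(z)$. Thus $z$ is a partner of $u_0$ in $A$, contrary to the assumption. So all the elements counted in (2) lie in $Y(A_t)$.
\end{proof}

It remains to find suitable ladders. For $U\subset A$ let $Z(U)$ be the set of partners of elements of $A\setminus U$ which lie outside $\cl(A\setminus U)$. Choose a non-empty $U\subset A$ minimizing $|Z(U)|+\lambda|U|$, and put
$$Z=Z(U),\qquad K=A\setminus U,\qquad F=\cl(K).$$
Comparing $U$ with $A$ we get $|Z|\leq\lambda|K|$. By definition, an element outside $F\cup Z$ is not a partner of any element of $K$.

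Let $\emptyset\neq U'\subsetneq U$. By minimality $|Z(U')\setminus Z|\geq\lambda|U\setminus U'|$. Every $z\in Z(U')\setminus Z$ satisfies $z\to u'$ for some $u'\in U'$, by \eqref{EqClosure}. It lies outside $F\cup Z$, so it is a partner of an element of $U\setminus U'$. Hence some element of $U\setminus U'$ has at least $\lambda$ partners in $Z(U')\setminus Z$. Adding elements one at a time we obtain:
\begin{equation}
\text{each }u\in U\text{ starts a ladder which lists }U\text{ and whose sets }N_i\text{ avoid }Z.\tag{$\spadesuit$}
\end{equation}

If $U=A$, take such a ladder starting at an element of which $y$ is a partner. Since $x$ is not a loop, it has a level. Claim \ref{ClaimLadder}(1) gives $x\notin\Phi(y)$, as required.

Suppose that $U\neq A$. Then $F$ is a proper flat of rank $|K|$, and we will contradict \eqref{EqSpread}. For $u\in U$ and $a\in K$ let $N(u,a)$ be the set of partners $z\notin Z$ of $u$ with $z\to a$. Let $K'$ be the set of $a\in K$ such that $|N(u,a)|\geq\lambda$ for some $u$. Put
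$$Z'=Z\cup\bigcup_{a\in K\setminus K',\ u\in U}N(u,a),\qquad\text{so that}\qquad|Z'|\leq2\lambda|K||U|.$$

Call $w\in E(R)\setminus(A\cup F\cup Z)$ \emph{bad} if $a\notin\Phi(w)$ for some $a\in K'$. We claim that there are at most $L|K||U|$ bad elements. Fix $a\in K'$ and $u$ with $|N(u,a)|\geq\lambda$. Form a ladder with $u_0=a$ and $N_1=N(u,a)$, continued by the ladder from $(\spadesuit)$ starting at $u_1=u$. Its sets $N_i$ avoid $Z$. They also avoid $F$, as they consist of partners of elements of $U$. So they contain no partner of $a$. Now let $w$ be bad because of $a$. It is not a partner of $a$, hence $w\in H_A(a)$. As $w\notin F$, it has a level in $\{1,\dots,|U|\}$. By Claim \ref{ClaimLadder}(2) there are at most $L|U|$ such $w$, and the bound follows.

Finally, let $B$ be a member of $R$ which is not tight on $F$ and is disjoint from $Z'$. Then $B\neq A$. Every $w\in B\setminus F$ is a partner of some element of $A$, necessarily from $U$. Since $w\notin Z'$, it lies in $H_A(a)$ for all $a\in K\setminus K'$. By \eqref{EqClosure} we get $B\setminus F\subset\cl(U\cup K')$. If $K'\subset\cl(B\cap F)$, then $K'\cup(B\setminus F)$ is an independent subset of $\cl(U\cup K')$. This is impossible, because $|B\setminus F|>|U|$. So some $a\in K'$ is not in $\cl(B\cap F)$. By \eqref{EqClosure} we have $a\to w$ in $B$ for some $w\in B\setminus F$, and this $w$ is bad.

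Thus every member of $R$ which is not tight on $F$ meets $Z'$ or contains a bad element. The number of these members is at most $(2\lambda+L)|K||U|=(5L+6)|K||U|$, which contradicts \eqref{EqSpread}.
\end{proof}

\section{White's Conjecture in Polynomial Degree}\label{SectionMain}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Given two compatible sequences, replace each element by as many parallel copies as it has occurrences, and distribute the copies among the bases of each sequence. We get two packings with the same support in a matroid of rank $r$. A symmetric exchange in the new matroid projects to a symmetric exchange or to the identity. So it is enough to prove that packings with the same support and $k\geq45r^5$ members are equivalent.

We use induction on $r$. For $r=1$ any two members can be swapped, so let $r\geq2$. Suppose that $P=(B_1,\dots,B_k)$ and $Q=(D_1,\dots,D_k)$ have the same support and $P\not\sim Q$. Choose them so that the set $Z$ of elements with different positions in $P$ and $Q$ is as small as possible, and let $m=|Z|$.

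\begin{case2}
For some proper flat $X$, at most $4r^3$ members of $Q$ are not tight on $X$.
\end{case2}

Take these members one after another. By Corollary \ref{CorollaryRouting} we can put each of them at its position in $P$, using only positions which have not been treated yet. The remaining parts of the two packings have the same support, and $X$ has slack zero in them. They have at least $45r^5-4r^3\geq45(r-1)^5$ members. They split, so they are equivalent by induction. This is a contradiction.

\begin{case2}
For every proper flat, more than $4r^3$ members of $Q$ are not tight on it.
\end{case2}

We first describe $Z$ by the usual shortest cycle argument from matroid intersection. For $e,f\in Z$ in different members of $P$, draw an arc from $e$ to $f$ if $e\to f$ in the member containing $f$. The bijections $D_i\setminus B_i\to B_i\setminus D_i$ from (E2) form a permutation $\pi$ of $Z$ which follows arcs. Choose a shortest sequence $x_1,\dots,x_n$ of distinct elements with $x_{j+1}=\pi(x_j)$ for $j<n$ and with an arc from $x_n$ to $x_1$. This is the only arc from some $x_j$ to an $x_l$ with $l<j$. Hence the cyclic shift is the only permutation of $x_1,\dots,x_n$ which follows arcs. By (E3), replacing $x_{j+1}$ by $x_j$ for all $j$ modulo $n$ turns $P$ into a packing $P'$.

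In $P'$ the elements $x_1,\dots,x_{n-1}$ have the same positions as in $Q$. By minimality of $m$ we get $P'\sim Q$. So $P\not\sim P'$, which forces $n=m$ and $P'=Q$. Thus $\pi$ is the cycle $(x_1,\dots,x_m)$. There are no arcs other than those of $\pi$, as any other arc would close a shorter sequence. In other words, the hyperplane of $x_{j+1}$ in its member of $P$ contains all of $Z$ except $x_j$ and $x_{j+1}$. It follows that $x_1,\dots,x_{m-1}$ are independent, so $m\leq r+1$.

At least $k-r-1$ members of $P$ avoid $Z$, and they are also members of $Q$. On every proper flat at least $4r^3-r$ of them are not tight. Choose among them a minimal family in which all proper flats have slack at least $2r$. Each of its members is not tight on a flat whose slack in this family is less than $3r$. So by Lemma \ref{LemmaFew} it has fewer than $3r^3$ members. In the remaining members all proper flats have slack at least $r^3-r\geq r$. In the same way we choose among them fewer than $2r^3$ members with slack at least $r$ on all proper flats. Since $k-r-1\geq44r^5+4$, the two families can be enlarged to disjoint packings $V$ and $W$ such that:
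\begin{itemize}
\item each has at least $22r^5+2$ members, all of them members of $P$ avoiding $Z$,
\item every proper flat has slack at least $2r$ in $V$ and at least $r$ in $W$.
\end{itemize}
By (C1) and (C2), in $V$ and in every packing containing $W$ we can link any outside element to any element of the support (Theorem \ref{TheoremLinking}). We can also put any basis contained in the support at any position (Corollary \ref{CorollaryRouting}).

Write $P=(R_0,V)$ and $Q=(R_{m+1},V)$. Choose $c\in E(V)$ with $c\to x_1$ in the member of $P$ containing $x_1$. For $1\leq j\leq m$ let $R_j$ arise from $R_0$ by replacing $x_1$ by $c$, and $x_{l+1}$ by $x_l$ for all $l<j$. By (E3) and the description of arcs, $R_j$ is a packing. It contains $W$, and its support is $E(R_0)+c-x_j$. Replacing $c$ by $x_m$ in $R_m$ gives $R_{m+1}$.

If a packing $S$ links an outside element $x$ to $c$, let $S^x$ be the packing obtained by replacing $c$ by $x$. Call $S$ \emph{ready for $x$} if in addition $S\sim V$. Such packings exist for every $x\in Z$.

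\begin{claim}\label{ClaimUnique}
Let $x=x_j$. If $S$ and $\tilde S$ are ready for $x$, then $(R_j,S^x)\sim(R_j,\tilde S^x)$.
\end{claim}

\begin{proof}
Choose $R\sim R_j$ which links $x$ to $c$. Exchanging $c$ with $x$ twice we get
$$(R_j,S^x)\sim(R,S^x)\sim(R^x,S)\sim(R^x,\tilde S)\sim(R,\tilde S^x)\sim(R_j,\tilde S^x).\qedhere$$
\end{proof}

So the equivalence class $\mathcal{C}_j$ of $(R_j,S^{x_j})$ does not depend on the packing $S$ ready for $x_j$. We have $P\in\mathcal{C}_1$, since $P\sim(R_0,S)$ and we can exchange $x_1$ with $c$. Similarly $Q\in\mathcal{C}_m$, by exchanging $x_m$ with $c$. The next claim therefore gives $P\sim Q$ and finishes the proof.

\begin{claim}
For $1\leq j<m$ we have $\mathcal{C}_j=\mathcal{C}_{j+1}$.
\end{claim}

Put $x=x_j$ and $x'=x_{j+1}$. The restriction of $M$ to $E(V)+x+x'$ is connected, since a separator would span a proper flat of slack zero in $V$. By a theorem of Tutte \cite[Theorem 4.3.1]{Ox11}, any element of a connected matroid can be deleted or contracted so that the matroid stays connected. Hence our restriction has a connected minor on $\{c,x,x'\}$, which is $U_{1,3}$ or $U_{2,3}$. It can be obtained by contracting an independent set $T\subset E(V)-c$ and deleting a coindependent set. So $T$ together with any basis of the minor is a basis of $M$.

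Suppose that the minor is $U_{1,3}$. Choose $S\sim V$ with member $T+c$. It is ready for both $x$ and $x'$. Exchanging $x$ with $x'$ turns $(R_j,S^x)$ into $(R_{j+1},S^{x'})$.

Suppose that the minor is $U_{2,3}$. Extend $T$ to a basis $D\subset E(V)-c$, and let $V\sim(D,V')$. The packing $V'$ has more than $22r^5$ members, and all proper flats have slack at least $r+1$ in it. So there are $S_0\sim V'$ linking $x$ to $c$, and $S_3\sim V'$ linking $x'$ to $c$. All proper flats still have positive slack in $S_0^x$. So there is $S_1\sim S_0^x$ linking $x'$ to $x$. Let $S_2$ be $S_1$ with $x$ replaced by $x'$. Then
$$(R_j,D,S_0^x)\sim(R_j,D,S_1)\sim(R_{j+1},D,S_2).$$
The packing $(R_{j+1},D)$ contains $W$, and its support contains the basis $T+c+x$. So it is equivalent to a packing $(R,T+c+x)$. Keeping $R$ fixed, we have
\begin{align*}
(T+c+x,S_2)&\sim(T+c+x',S_1)\sim(T+c+x',S_0^x)\sim(T+x+x',S_0)\\
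&\sim(T+x+x',S_3)\sim(T+c+x,S_3^{x'}).
\end{align*}
Here the first, third and fifth steps exchange $x$ with $x'$, $c$ with $x$, and $x'$ with $c$, respectively. Now we change $(R,T+c+x)$ back into $(R_{j+1},D)$. Altogether
$$(R_j,D,S_0^x)\sim(R_{j+1},D,S_3^{x'}).$$
As $(D,S_0)$ is ready for $x$ and $(D,S_3)$ is ready for $x'$, this proves the claim and the theorem.
\end{proof}

\section{Remarks}\label{SectionRemarks}

The rank in Theorem \ref{TheoremMain} can be replaced by a smaller parameter.

\begin{corollary}
Suppose that every connected component of $M$ has rank or corank at most $d$, where $d\geq1$. Then any two compatible sequences of at least $45d^5$ bases of $M$ are connected by symmetric exchanges.
\end{corollary}

\begin{proof}
The components can be treated one at a time, because all bases keep their positions. Taking complements of bases preserves compatibility and symmetric exchanges. So in each component we apply Theorem \ref{TheoremMain} to the component or to its dual.
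\end{proof}

Let $c(r)$ be the least integer such that Conjecture \ref{ConjectureWhite} holds for all matroids of rank $r$ and all sequences of length at least $c(r)$. Adding coloops to Larson's example, we get
$$3\leq c(r)\leq45r^5\quad\text{for }r\geq9.$$
Ercan \cite{Er26} showed that in Larson's matroid all compatible sequences of length at least three are connected. We know no matroid where this fails, so the best possible form of Theorem \ref{TheoremMain} would be a positive answer to the following question.

\begin{question}
Is $c(r)\leq3$ for all $r$? Is $c(r)$ at least bounded?
\end{question}

We have settled neither part. A positive answer to the first one would imply that every $I_M$ is generated by quadrics. This is the weakest of White's conjectures, listed as open in \cite{Lar26,Er26}. Our argument needs the rank already in Lemma \ref{LemmaFew}, and the exponent $5$ comes from Case 2 of Theorem \ref{TheoremLinking}. We do not claim that this exponent is optimal.

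\end{document}
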